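# Hiding information in multiphoton correlations: the optimal trade-off between order and photon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference between two structured photons can write information that appears in coincidences but not in intensities. We determine how far this can be taken with $n$ independent pure photons when every correlation of order up to $k$ must be blank. We give a scheme, using single photons and one Fourier multiport without post-selection, whose visibility tends to one whenever $k\ll\sqrt n$. We then prove that the best distinguishability of two such hidden messages, over all mode structures and all measurements, is $\exp[-(1+o(1))k^2/2n]$ for $\sqrt n\ln^5n\ll k\ll n$. About $k^2$ photons are therefore sufficient and, up to logarithms, necessary to hide a bit to order $k$ and read it in one shot.

## I. Introduction

Correlations between photons can carry information that is absent from any intensity image. Images have been concealed in this way by shaping the pump of a down-conversion source [1]. Schiano *et al.* [2] instead patterned the distinguishability of two separable photons at a beam splitter, and proposed extending the method to more photons. Their pattern is hidden from first-order measurements and appears at second order. Structured photons in multiports have since been analysed as a source of entanglement [3].

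Deeper hiding is provided by collective phases. The triad phase is invisible in two-photon interference [4]. The "circle dance" of Shchesnovich and Bezerra carries a phase that no $n-1$ of its $n$ photons reveal [5], and such interference has been observed with four photons [6]. Its signal, however, falls exponentially with the order [7]. Full contrast has been reached with entangled inputs [8]. Collective phases are close relatives of the closure phases of astronomy [9], whose quantum estimation limits are under study [10].

Here we let the photon number $n$ exceed the hiding order $k$ and find the resulting trade-off. A ring of gradually rotating modes reduces the photon cost of a one-shot readout from exponential in $k$, for repeated circle dances, to quadratic. Our main result is a converse for every arrangement of independent pure photons, with a sharp constant in the exponent. To our knowledge no such bound was known.

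## II. Concept

Photon $j=1,\dots,n$ enters path $j$ in a pure mode $|\phi_j\rangle\in\mathcal H_{\rm r}\otimes\mathcal H_{\rm u}$. The space $\mathcal H_{\rm r}$ contains the transverse modes, which the apparatus may mix and resolve. The space $\mathcal H_{\rm u}$ contains what it neither addresses nor resolves, such as polarisation or short time bins. Both have arbitrary finite dimension. An apparatus that only images the transverse plane is included by placing a copy of the pixel label in $\mathcal H_{\rm u}$.

The local overlaps are the operators $G_{jl}=\mathrm{Tr}_{\rm u}|\phi_j\rangle\langle\phi_l|$. They form a positive semidefinite block matrix $G$ with $\mathrm{Tr}\,G_{jj}=1$. Symmetrising the input and tracing out $\mathcal H_{\rm u}$ gives the accessible state [11]

$$
\omega(G)=\frac1{n!}\sum_{\sigma,\tau\in S_n}\ \bigotimes_{i=1}^n\Big(|\sigma(i)\rangle\langle\tau(i)|\otimes G_{\sigma(i)\tau(i)}\Big).\tag{1}
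$$

Two preparations *agree to order $k$* if the $k$-photon reduced states of Eq. (1) coincide. All their correlation functions of order at most $k$ are then equal, behind every linear network acting on paths and transverse modes. The polariser-free scheme of Ref. [2] has $n=2$ and $k=1$.

We measure what can still be read by

$$
D(n,k)=\sup\ \tfrac12\|\omega(G)-\omega(G')\|_1 ,\tag{2}
$$

where the supremum runs over all pairs that agree to order $k$. The optimal probability of recovering a hidden bit in one shot is $(1+D)/2$.

## III. Results

Take $r=k+1\ge3$ orthogonal unresolved modes $e_0,\dots,e_{r-1}$, and set $e_r=e^{i\theta}e_0$, where $\theta$ is the message. Divide $n=rm$ photons with a common transverse mode into $r$ groups. Photon $i=1,\dots,m$ of group $\ell=0,\dots,r-1$ is prepared in

$$
\chi_{\ell,i}=\cos\alpha_i\,e_\ell+\sin\alpha_i\,e_{\ell+1},\qquad \alpha_i=\frac{\pi(i-\frac12)}{2m}.\tag{3}
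$$

The photons enter, in this order, an $n$-port Fourier interferometer. Output $p$ is placed at azimuth $2\pi p/n$ on a photon-counting camera. Let $\Phi$ be the sum of the azimuths of all detections.

**Theorem 1.** *The preparations (3) agree to order $k$ for all values of $\theta$, and*

$$
\langle e^{i\Phi}\rangle=\mathcal V e^{i\theta},\qquad 
\mathcal V=\Big[\cos^{m-1}\!\frac{\pi}{2m}\ \cos^2\!\frac{\pi}{4m}\Big]^{k+1}\ \ge\ 1-\frac{\pi^2(k+1)^2}{8n}.\tag{4}
$$

The readout is the known relation between Fourier interference and cyclic permutations [12,13]. The gain comes from the encoding. For $m=1$ it is a circle dance, with $\mathcal V=2^{-(k+1)}$, and $m$ separate repetitions of that experiment give a trace distance of at most $m2^{-k}$. With $k=9$ and 200 photons this is below $0.04$, whereas Eq. (4) gives $\mathcal V\approx0.55$.

An arbitrary phase image $\theta(x)$ is written by sending one batch through each pixel $x$, with separate time bins for each batch. The whole image is then hidden to order $k$. Each pixel is read in one shot with error $\langle|e^{i\Phi}-e^{i\theta(x)}|^2\rangle=2(1-\mathcal V)$.

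We next optimise over all encodings.

**Theorem 2.** *There is an absolute constant $C$ such that, for $3\le r=k+1\le n/2$,*

$$
\Big(1-\frac r{2n}-\frac{3r^2}{2n^2}\Big)^{r}\ \le\ D(n,k)\ \le\ \exp\Big(-\frac{k^2}{2n}+C\,\frac{k\ln^5 n}{\sqrt n}\Big).\tag{5}
$$

*The upper bound holds for all $n\ge3$ and $k<n$. In particular,*

$$
\ln D(n,k)=-(1+o(1))\,\frac{k^2}{2n}\qquad\text{for}\quad \sqrt n\ln^5n\ll k\ll n .
$$

The least photon number that allows a success probability of $2/3$ thus lies between constant multiples of $k^2/\ln^{10}k$ and $k^2$. For large $m$, Eq. (4) gives $\ln\mathcal V\simeq-\pi^2r^2/8n$. The passive scheme therefore reaches the optimal exponent within a factor $\pi^2/4$.

The origin of the bound is simple for a ring. A hidden phase can only be sensed by exchanging photons around a loop longer than $k$. Such an exchange shifts the total displacement of the photons by about $k$ steps, while that displacement fluctuates by only $\sqrt n$. The Supplementary Information (SI) turns this into a proof for arbitrary overlaps, where loops may be numerous and interlinked.

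For the Fourier fringe, the same exponent also limits mixed photons.

**Theorem 3.** *Let two preparations of $n$ independent photons have a common transverse mode and arbitrary mixed states in $\mathcal H_{\rm u}$. If they agree to order $k<n$, their values of $\langle e^{i\Phi}\rangle$ differ by at most $2e^{-k^2/(2n-1)}$.*

## IV. Discussion and conclusion

Exponents of the form $k^2/n$ are familiar from classical secret sharing [14]. Shared randomness, however, can hide a parity perfectly from any $n-1$ parties, so Eq. (5) is a restriction specific to independent sources. It also differs from continuity bounds, which control the trace distance by the distance between overlap matrices [15]. Here those matrices need not be close.

Several limits of the analysis should be kept in mind. We assume lossless optics, and the hiding holds against apparatus that cannot address $\mathcal H_{\rm u}$. The measurement attaining the constant $1/2$ is explicit, but we do not know a linear-optical implementation with single photons. The constant $C$ and the logarithms are not optimised. For mixed photons we bound the Fourier fringe, not every measurement.

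In conclusion, the hiding demonstrated in Ref. [2] extends from intensities to correlations of any order $k$, with near-unit visibility and without entangled inputs or post-selection. The cost is of order $k^2$ photons, and no structuring of independent pure photons can lower it by more than logarithmic factors.

---

# Supplementary Information

## 1. Preparations that agree to order $k$

Tracing out photons in Eq. (1) forces $\sigma(i)=\tau(i)$ in the discarded slots. Each nonzero path matrix element of the $q$-photon state is then, up to normalisation and ordering, a tensor product of cyclic products

$$G_{j_1j_2}\otimes G_{j_2j_3}\otimes\cdots\otimes G_{j_pj_1}$$

with distinct indices. Every cyclic product of length $q$ also occurs on its own. Agreement to order $k$ is therefore equivalent to equality of all cyclic products of length at most $k$.

Let $\Gamma$ be the graph on the photons that joins $v\ne w$ when $G_{vw}\neq0$, as in Ref. [5].

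**Lemma 1.** *If $G$ and $G'$ agree to order $k\ge2$, then $G'_{vw}=u_{vw}G_{vw}$ with $|u_{vw}|=1$, $u_{vv}=1$ and $u_{wv}=\bar u_{vw}$. The product of $u$ along every closed walk in $\Gamma$ of length at most $k$ is 1.*

*Proof.* Length one gives $G'_{vv}=G_{vv}$. Length two gives $G_{vw}\otimes G_{vw}^\dagger=G'_{vw}\otimes G'^\dagger_{vw}$, so the two blocks differ by a phase. Longer cyclic products give the claim for simple cycles. A closed walk decomposes into simple cycles and retraced edges. ∎

We call the product of $u$ along a walk its *holonomy*.

## 2. Writing schemes

### A. Proof of Theorem 1

Any $k$ photons miss some group $\ell_*$. If $\ell_*=r-1$, their state does not involve $\theta$. Otherwise, multiply $e_0,\dots,e_{\ell_*}$ by $e^{-i\theta}$. This is a unitary on $\mathcal H_{\rm u}$, so it leaves $G$ unchanged. It removes $\theta$ from the last group, gives the groups before $\ell_*$ a global phase, and leaves the remaining groups present unchanged. Hence the preparations agree to order $k$.

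The interferometer maps $|j\rangle$ to $n^{-1/2}\sum_pe^{2\pi ijp/n}|p\rangle$. Multiplication by $e^{2\pi ip/n}$ at the output therefore equals the cyclic shift $S|j\rangle=|j+1\rangle$ at the input. Equation (1) gives

$$\langle e^{i\Phi}\rangle=\mathrm{Tr}\,[S^{\otimes n}\omega]=\prod_{j\ \mathrm{mod}\ n}\langle\chi_{j+1}|\chi_j\rangle .$$

Consecutive photons within a group have overlap $\cos(\pi/2m)$. Between groups the overlap is $\sin\alpha_m\cos\alpha_1=\cos^2(\pi/4m)$, with an extra $e^{i\theta}$ where the ring closes. This gives $\mathcal V$. The inequality follows from $\prod\cos x_i\ge1-\sum x_i^2/2$ for $x_i\in[0,\pi/2]$. ∎

For $m=1$, only the two cyclic terms of Eq. (1) depend on $\theta$, and each has trace norm $2^{-r}$. The trace distance is thus at most $2^{-k}$. Subadditivity gives the bound $m2^{-k}$ quoted in the main text.

### B. Lower bound in Theorem 2

Let $m=\lfloor n/r\rfloor$, and put any surplus photons in private orthogonal modes of $\mathcal H_{\rm u}$. Divide the transverse plane into sectors $|\ell\rangle$, with $\ell$ taken modulo $r$. Prepare all $m$ photons of group $\ell$ in

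$$(|\ell\rangle e_\ell+|\ell+1\rangle e_{\ell+1})/\sqrt2 .$$

The argument of Sec. 2A shows agreement to order $k$.

The unresolved label only records the sector of each photon. Thus $\omega$ results from measuring every particle's sector in the symmetric state

$$\bigotimes_{\ell=0}^{r-1}\sum_{s=0}^m\sqrt{P(s)}\ e^{i\theta s\,\delta_{\ell,r-1}}|s\rangle_\ell,\qquad P(s)=2^{-m}\binom ms .$$

Here $|s\rangle_\ell$ is the uniform superposition in which $s$ photons of group $\ell$ occupy sector $\ell+1$. On symmetric states with fixed sector populations, projection onto one list of sectors is proportional to an isometry and can be undone. Every observable that conserves the populations therefore remains measurable.

The operator $T=\bigotimes_\ell\sum_{s<m}|s+1\rangle\langle s|_\ell$ has norm one and conserves the populations $s_\ell+m-s_{\ell+1}$. Its mean is $e^{-i\theta}B^r$, where $B=\sum_s\sqrt{P(s)P(s-1)}$. Measuring $(T+T^\dagger)/2$ for $\theta=0$ and $\theta=\pi$ shows that $D\ge B^r$.

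Let $Q(s)=2^{-m-1}\binom{m+1}s$ and $z=1-2s/(m+1)$. Then $P(s)=Q(s)(1+z)$ and $P(s-1)=Q(s)(1-z)$. Under $Q$, the variable $z$ is the mean of $m+1$ independent signs. Hence

$$B=\mathbb E\sqrt{1-z^2}\ \ge\ 1-\tfrac12\mathbb Ez^2-\tfrac12\mathbb Ez^4\ \ge\ 1-\frac1{2(m+1)}-\frac3{2(m+1)^2}.$$

Since $m+1>n/r$, the lower bound follows. ∎

## 3. Upper bound in Theorem 2

Write $L=\ln n$ and $\kappa=k/\sqrt n$. All implied constants are absolute. If $\kappa\le C_0L^5$, the bound is trivial for $C\ge C_0/2$. We therefore assume $\kappa>C_0L^5$, with $C_0$ large.

Fix $G$ and $G'$ as in Lemma 1. We may assume that $\Gamma$ is connected, by joining its components with bridges on which $G=0$ and $u=1$. Let $d$ be the graph distance.

Split Eq. (1) as $\omega=\sum_\pi\omega_\pi$ according to $\pi=\tau\sigma^{-1}$. The term $\omega_\pi$ contains each block $G_{v\pi(v)}$ once, so only permutations that move photons along edges contribute. We will group these terms by their fluxes and bound each group by an imaginary gauge transformation, in the spirit of McBryan and Spencer [16].

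### A. Two norm estimates

Equation (1) defines $\omega(M)$ for any block matrix $M$. We say that $M$ has *budget* $(a_v)$ if

$$M=\sum_i|b_i\rangle\langle c_i|,\qquad \tfrac12\sum_i\big(\|b_i(v)\|^2+\|c_i(v)\|^2\big)\le a_v ,$$

where $b_i(v)\in\mathcal H_{\rm r}$ is the block at vertex $v$. Budgets add under sums and scale under positive multiples. They are unchanged by multiplying rows or columns by phases.

**Lemma 2.** *If $M$ has budget $(a_v)$, then $\|\omega(M)\|_1\le\prod_va_v$.*

*Proof.* Put $\beta_v=\sum_ib_i(v)\otimes|i\rangle$ and $\beta'_v=\sum_ic_i(v)\otimes|i\rangle$. Then $\omega(M)$ is a partial trace of $|\Psi\rangle\langle\Psi'|$, where $\Psi$ and $\Psi'$ are the symmetrised products of the vectors $|v\rangle\beta_v$ and $|v\rangle\beta'_v$. The paths are orthogonal, so $\|\Psi\|\|\Psi'\|=\prod_v\|\beta_v\|\|\beta'_v\|\le\prod_va_v$. ∎

**Lemma 3.** *Let $P$ be a positive semidefinite block matrix and let $\eta,\gamma_w\ge0$. Suppose a real function $f$ satisfies $|f(v)-f(w)|\le\eta+\gamma_w$ whenever $P_{vw}\neq0$. Then the matrix with blocks $e^{f(v)-f(w)}P_{vw}$ has budget $\cosh(\eta+2\gamma_w)\,\mathrm{Tr}P_{ww}$.*

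*Proof.* Order the vertices by increasing $f$, and take the Cholesky decomposition $P=\sum_b|b\rangle\langle b|$ in that order. Let $b$ have its pivot in block $v$, and suppose $b(w)\neq0$. Then $f(w)\ge f(v)$.

Elimination never creates an entry to the left of the first nonzero entry of a row. So $P_{wz}\ne0$ for some $z$ not later than $v$, and therefore $t_w=f(w)-f(v)\in[0,\eta+\gamma_w]$. Now write

$$e^{f}|b\rangle\langle b|e^{-f}=|e^{t-\eta/2}b\rangle\langle e^{-t+\eta/2}b| .$$

Its budget at $w$ is $\cosh(2t_w-\eta)\|b(w)\|^2\le\cosh(\eta+2\gamma_w)\|b(w)\|^2$. Summing over $b$ proves the lemma. ∎

### B. Coarse-graining the overlap graph

We divide $\Gamma$ into cells whose boundary regions each involve only two cells. The construction combines the exponential shifts of Miller, Peng and Xu [17] with a projection of Federer–Fleming type [18].

**Lemma 4.** *Set $R=1+300\sqrt n\ln(9n)$. To each vertex $v$ one can assign distinct vertices $x_v,y_v$ within distance $R$ of $v$, and numbers $\psi_v\in[0,1]$ and $g_v>0$ with $\sum_vg_v^2=O(L)$, such that for every edge $vw$:*

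- *(a) $|\psi_v-\psi_w|\le g_v$;*
- *(b) if $\psi_v>0$, then $\{x_w,y_w\}=\{x_v,y_v\}$;*
- *(c) if $x_v\ne x_w$, then $\psi=1$ at $v$ and at all its neighbours.*

*Proof.* Give each vertex $x$ an independent exponential variable $\delta_x$ of rate $\beta=1/(300\sqrt n)$. Its score at $v$ is $\delta_x-d(x,v)$. Let $s_1>s_2>s_3$ be the three highest scores at $v$. Let $x_v$ and $y_v$ attain the first two, and put $\Delta_v=s_1-s_3$.

Condition on which two vertices lead at $v$, and on all the other $\delta$'s. By memorylessness, the two excesses over $s_3$ are independent, and each is an exponential variable plus a nonnegative constant. Hence $\Pr[\Delta_v\le t]\le\beta^2t^2$, and

$$\mathbb E\big[\Delta_v^{-2}\,\mathbf 1_{\Delta_v\ge100}\big]\le\int_{100}^\infty2t^{-3}\min(\beta^2t^2,1)\,dt=O(L/n).$$

By union bounds and Markov's inequality, each of the following fails with probability at most $1/9$:

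$$\min_v\Delta_v\ge100,\qquad \max_x\delta_x\le R-1,\qquad \sum_v\Delta_v^{-2}\mathbf 1_{\Delta_v\ge100}=O(L).$$

Fix an outcome for which all three hold. The scores at $v$ of $v$ itself and of one neighbour show that $s_2\ge-1$. So $x_v$ and $y_v$ lie within distance $R$ of $v$.

Put $t_v=(s_2-s_3)/\Delta_v$. Each $s_i$ changes by at most 1 along an edge, which gives $|t_v-t_w|\le4/\Delta_v\le0.04$. Let $\psi_v$ be $3t_v-1$ clipped to $[0,1]$, and let $g_v=12/\Delta_v$. This gives (a).

If $\psi_v>0$, then $s_2-s_3>2$ at $v$, so the same two vertices lead at $w$. This gives (b).

If $x_v\ne x_w$, then $s_1-s_2\le2$ at $v$. Hence $t\ge0.98$ at $v$ and $t\ge0.94$ at its neighbours. This gives (c). ∎

Call an edge $vw$ *crossing* if $x_v\neq x_w$, and call the pair $\{x_v,x_w\}$ a *link*. By (b) and (c), a crossing edge has $(x_w,y_w)=(y_v,x_v)$. There are thus at most $n$ links, and their endpoints are at distance at most $2R$.

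The *flux* of a contributing permutation is

$$W_{xy}=\#\{v:x_v=x,\ x_{\pi(v)}=y\}-\#\{v:x_v=y,\ x_{\pi(v)}=x\}.$$

It is antisymmetric, supported on links, and conserved: $\sum_yW_{xy}=0$. Let $\omega_W$ be the sum of the terms $\omega_\pi(G)$ with flux $W$. We write $|W|=\sum|W_{xy}|$ and $J\cdot W=\sum J_{xy}W_{xy}$, counting each link once.

For $d(x,y)\le k/2$, let $U_{xy}$ be the holonomy of a shortest path from $x$ to $y$. By Lemma 1 it does not depend on the path chosen. Since $k\ge4R+1$, Lemma 1 also gives $u_{vw}=U_{vx_v}U_{x_vx_w}U_{x_ww}$ on every edge. The outer factors cancel in a product along a permutation, so

$$\prod_vu_{v\pi(v)}=\prod_{\rm links}U_{xy}^{W_{xy}}=:U(W).$$

Consequently,

$$\tfrac12\|\omega(G)-\omega(G')\|_1\le\sum_{W:\,U(W)\neq1}\|\omega_W\|_1 .\tag{S1}$$

### C. Bounding a fixed flux

**Lemma 5.** *Let $F$ be a real function on the vertices, and let $J$ be real, antisymmetric and supported on links. Suppose that*

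$$h_{vw}=J_{x_vx_w}-F(v)+F(w)$$

*obeys $|h_{vw}|\le\eta+\gamma_v$ on every edge, with $\eta,\gamma_v\ge0$. Then*

$$\ln\|\omega_W\|_1\le-J\cdot W+\tfrac12\sum_v(\eta+2\gamma_v)^2+O(L).$$

*Proof.* For antisymmetric angles $\vartheta$ on the links, *twist* a matrix by multiplying its block $vw$ by $\exp(h_{vw}+i\vartheta_{x_vx_w})$. Let $M^\vartheta$ be the twisted $G$. The function $F$ cancels along permutations, so

$$\omega(M^\vartheta)=\sum_We^{J\cdot W+i\vartheta\cdot W}\omega_W .$$

Fourier inversion gives $e^{J\cdot W}\|\omega_W\|_1\le\max_\vartheta\|\omega(M^\vartheta)\|_1$.

Put $\alpha_v=\pi\psi_v/2$ and $c_v=\cosh(\eta+2\gamma_v)$. As in IMS localisation [19], write $G=P^{c}+P^{s}+E$, where

$$P^c_{vw}=\cos\alpha_v\cos\alpha_w\,G_{vw},\qquad P^s_{vw}=\sin\alpha_v\sin\alpha_w\,G_{vw},$$

$$E_{vw}=[1-\cos(\alpha_v-\alpha_w)]\,G_{vw}.$$

*The term $P^c$.* It is positive semidefinite and, by (c), vanishes on crossing edges. Lemma 3 with $f=-F$ gives its twist the budget $c_v\cos^2\alpha_v$.

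*The term $P^s$.* It is positive semidefinite and, by (b), block diagonal in the pair $\{x_v,y_v\}$. On the block $\{x,y\}$, the twist consists of the potential $f(v)=-F(v)+J_{xy}\mathbf 1_{x_v=x}$ and of row and column phases. Lemma 3 gives the budget $c_v\sin^2\alpha_v$.

*The term $E$.* For $0<\xi<\zeta<\pi/2$, consider the edges with $\alpha<\xi$ at one end and $\alpha>\zeta$ at the other. Let $X_{\xi\zeta}$ be the restriction of $G$ to the endpoints of these edges. Let $Z$ be the diagonal matrix equal to $+1$ on the low endpoints and $-1$ on the high ones. The identity

$$1-\cos(\alpha'-\alpha)=\iint_{\alpha<\xi<\zeta<\alpha'}\cos(\zeta-\xi)\,d\xi\,d\zeta$$

gives

$$E=\iint\cos(\zeta-\xi)\ \tfrac12\big(X_{\xi\zeta}-ZX_{\xi\zeta}Z\big)\,d\xi\,d\zeta .$$

This is a finite combination with nonnegative weights. Every vertex of $X_{\xi\zeta}$ has a neighbour with a different $\psi$, so by (c) it lies on no crossing edge. By Lemma 3, the twists of $X_{\xi\zeta}$ and of $ZX_{\xi\zeta}Z$ have budget $c_v$ on these vertices and zero elsewhere. By (a), a vertex $v$ occurs only for $(\xi,\zeta)$ in a region of area at most $(\pi g_v/2)^2$. The twist of $E$ thus has budget $c_v\pi^2g_v^2/4$.

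Adding the three budgets and applying Lemma 2,

$$\|\omega(M^\vartheta)\|_1\le\prod_vc_v\big(1+\pi^2g_v^2/4\big).$$

The claim follows from $\ln\cosh t\le t^2/2$ and $\sum g_v^2=O(L)$. ∎

### D. A flux with nontrivial holonomy is long

Fix $W$ with $U(W)\neq1$. We use the following theorem of Bartal [20]. For every $\Lambda>0$, an $n$-point metric space has a random partition into sets of diameter at most $\Lambda$ that separates any two points $x,y$ with probability $O(d(x,y)L/\Lambda)$.

Take $\Lambda=k/4$ and call the sets *districts*. A pair is *split* if its members lie in different districts. Each pair $\{x_v,y_v\}$ is split with probability at most $\epsilon=O(RL/k)$. Let $\nu_v\in\{0,1\}$ indicate that $\{x_v,y_v\}$ is split. By Markov's inequality, some partition satisfies all of

$$\sum_{\rm split}|W_{xy}|\le4\epsilon|W|,\qquad\sum_v\nu_vg_v\le4\epsilon\sum_vg_v,\qquad\sum_v\nu_vg_v^2\le4\epsilon\sum_vg_v^2 .\tag{S2}$$

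For $x$ in a district $A$, let $q(x)=\sum_{y\notin A}W_{xy}$. These integers sum to zero over $A$. Match the negative units of $q$ in $A$ to its positive units with the least possible total distance, $\ell_A$. Kantorovich duality supplies a 1-Lipschitz function $f_A$ on $\Gamma$ with

$$\sum_{x\in A}q(x)f_A(x)=\ell_A .$$

**Lemma 6.** $\ \sum_A\ell_A\ge k-8R\epsilon|W|$.

*Proof.* Draw a directed shortest path for each unit of flux on a split link. Draw another for each matched pair, from the negative unit to the positive one. As many paths start as end at every vertex, so they join into closed walks. By (S2), their total length is at most $\sum_A\ell_A+8R\epsilon|W|$.

Choose a base point $z\in A$. Triangles in $A$ have perimeter at most $3k/4$, so $U_{xy}=\bar U_{zx}U_{zy}$ for $x,y\in A$. By conservation, the net inflow to $x$ through unsplit links is $q(x)$. The unsplit links of $A$ therefore contribute $\prod_{x\in A}U_{zx}^{q(x)}$ to $U(W)$. The matched paths in $A$ have this same total holonomy.

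The closed walks thus have total holonomy $U(W)\ne1$. By Lemma 1, one of them is longer than $k$. ∎

### E. Choice of the potential and conclusion

Set $\eta=k/n$ and $\lambda=L+4\eta R\epsilon$. Let $\sigma_{xy}=\mathrm{sign}\,W_{xy}$, and let $f^x$ denote the function $f_A$ of the district containing $x$. Writing $x=x_v$ and $y=y_v$, define

$$F(v)=\eta f^x(v)+\psi_v\Big[\lambda\sigma_{xy}+\eta\nu_v\big(f^x(x)-f^x(v)\big)\Big].$$

On links, define

$$J_{xy}=2\lambda\sigma_{xy}+\eta\,\mathbf 1_{\{x,y\}\ \rm split}\big(f^x(x)-f^y(y)\big).$$

We check the hypothesis of Lemma 5 with $\gamma_v=(\lambda+\eta R\nu_v)g_v$.

- On a crossing edge, $\psi=1$ at both ends. Then $h_{vw}=0$ if the link is split, and $|h_{vw}|=\eta|f^x(v)-f^x(w)|\le\eta$ if it is not.
- On a non-crossing edge with $\psi_v=\psi_w=0$, we have $|h_{vw}|\le\eta$.
- On any other edge, (b) shows that $v$ and $w$ share $x$, $y$ and $\nu$. With $\varphi=f^x-f^x(x)$, we have at both ends
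$$F=\eta f^x(x)+\eta(1-\nu\psi)\varphi+\lambda\sigma_{xy}\psi .$$
Since $\varphi$ is 1-Lipschitz and $|\varphi(v)|\le R$, property (a) gives $|h_{vw}|\le\eta+\gamma_v$.

Lemma 6 and the choice of $\lambda$ give

$$J\cdot W=2\lambda|W|+\eta\sum_A\ell_A\ \ge\ \kappa^2+2L|W| .\tag{S3}$$

It remains to estimate the quadratic term in Lemma 5. We have $\eta R=O(\kappa L)$ and $\eta R\epsilon=O(L^3)$, so $\lambda=O(L^3)$. Also $\sum g_v=O(\sqrt{nL})$ by the Cauchy–Schwarz inequality. Using (S2),

$$\eta\sum_v\gamma_v\le\eta(\lambda+4\eta R\epsilon)\sum_vg_v=O(\kappa L^{7/2}),$$

$$\sum_v\gamma_v^2\le\big(2\lambda^2+8\eta^2R^2\epsilon\big)\sum_vg_v^2=O(L^7+\kappa L^5).$$

Since $\kappa>L^5$, these give $\frac12\sum_v(\eta+2\gamma_v)^2=\kappa^2/2+O(\kappa L^5)$. Lemma 5 and (S3) now yield

$$\|\omega_W\|_1\le n^{-2|W|}\exp\big[-\kappa^2/2+O(\kappa L^5)\big].$$

There are at most $n$ links, so

$$\sum_Wn^{-2|W|}\le\Big(\frac{1+n^{-2}}{1-n^{-2}}\Big)^n=O(1).$$

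Inserting this in (S1) proves the upper bound in Eq. (5). ∎

## 4. Proof of Theorem 3

For mixed states $\rho_j$, the fringe is $\mathrm{Tr}(\rho_n\cdots\rho_1)$, by linearity from Sec. 2A. Likewise, agreement to order $k$ makes all traces of products of at most $k$ states with distinct indices equal. Define

$$H(w)=\mathrm{Tr}\Big[\rho_1\prod_{j=2}^n\big(\rho_j+w(1-\rho_j)\big)\Big]-(\rho\to\rho'),$$

with the product taken in increasing order of $j$. This polynomial has degree at most $N=n-1$, and $|H(0)|$ is the difference we want to bound.

For $|w|\le1$ each factor in the product has operator norm at most one, so $|H(w)|\le2$. Each factor also equals $1-(1-w)(1-\rho_j)$. The coefficient of $(1-w)^q$ therefore involves at most $q+1$ photons, and vanishes for $q<k$. Hence $H=(1-w)^kQ$ with $\deg Q\le N-k$.

Extremal problems for polynomials with such a zero are classical [21]. We use the norm of the circular Jacobi polynomials [22, Sec. 8.2]: every $Q$ of degree at most $s$ satisfies

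$$\frac1{2\pi}\int_0^{2\pi}|1-e^{it}|^{2k}|Q(e^{it})|^2dt\ \ge\ \frac{s!\,(s+2k)!}{(s+k)!^2}\,|Q(0)|^2 .$$

Taking $s=N-k$ and using $(1-z)/(1+z)\le e^{-2z}$ with $z=(i-\frac12)/(N+\frac12)$,

$$|H(0)|^2\le4\prod_{i=1}^k\frac{N+1-i}{N+i}\le4\exp\Big(-\frac{k^2}{N+1/2}\Big).$$

Taking the square root proves the theorem. ∎
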